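\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Adjoint restriction to curves over the sphere]
{A short proof of the adjoint restriction \\ estimates for curves over the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B10}
\keywords{Fourier restriction, nondegenerate curves, large spheres}

\begin{abstract}
Ham, Ko and Lee determined, up to its boundary, the range of exponents for which the adjoint restriction operator of a nondegenerate curve in $\mathbb R^d$ maps $L^p$ to $L^q$ of a large sphere, with a bound independent of the radius. We give a short, self-contained proof of both halves of their theorem. The point is to cut the function into pieces of equal mass rather than equal length, after which the induction needs no rescaling of the curve or the measure. The same argument gives the estimate on the critical line, except at its endpoint. This case was left open for $d\ge3$.
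\end{abstract}

\maketitle

\section{Introduction}

To a smooth curve $\gamma:I=[0,1]\to\mathbb R^d$ and a parameter $\lambda\ge1$ one associates the adjoint restriction operator
\[
T_\lambda^\gamma f(x)=\int_I e^{i\lambda x\cdot\gamma(t)}f(t)\,dt .
\]
Throughout, $1\le p,q\le\infty$, $D=(d^2+d)/2$, and $\gamma$ is nondegenerate:
\begin{equation}\label{nonv}
\det(\gamma'(t),\dots,\gamma^{(d)}(t))\ne0,\qquad t\in I.
\end{equation}
The behavior of this operator on the whole space is classical. Following work of Fefferman and Stein \cite{Fefferman}, Prestini \cite{Prestini} and Christ \cite{Christ}, the theorems of Zygmund \cite{Zygmund} and Drury \cite{Drury} give
\begin{equation}\label{rest}
\|T_\lambda^\gamma f\|_{L^q(\mathbb R^d)}\le C\lambda^{-\frac dq}\|f\|_{L^p(I)}
\quad\text{for}\quad q>D+1,\ \ 1/p+D/q\le1 .
\end{equation}

Our subject is the corresponding inequality on the unit sphere,
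\begin{equation}\label{pq}
\|T_\lambda^\gamma f\|_{L^q(\mathbb S^{d-1})}\le C\lambda^{-\frac{d-1}q}\|f\|_{L^p(I)} .
\end{equation}
Write $T=T^\gamma_1$, and let $\sigma$ be the surface measure on $\lambda\mathbb S^{d-1}$. Then \eqref{pq} says that
\begin{equation}\label{large}
\|Tf\|_{L^q(d\sigma)}\le C\|f\|_{L^p(I)}
\end{equation}
with $C$ independent of $\lambda$. The planar problem was solved by Greenleaf and Seeger \cite{GS}, and in another way by Bennett, Carbery, Soria and Vargas \cite{BCSV}; see also \cite{BS}. In all dimensions we prove the following.

\begin{thm}\label{main}
Let $d\ge2$ and assume \eqref{nonv}. Then \eqref{pq} holds whenever
\begin{equation}\label{range}
q>D,\qquad 1/p+(D-1)/q\le1,
\end{equation}
and it fails whenever $q<D$ or $1/p+(D-1)/q>1$.
\end{thm}

With both inequalities in \eqref{range} strict, this is the main theorem of Ham, Ko and Lee \cite[Theorem 1.1]{HKL}. They expected the estimate to hold on the line $1/p+(D-1)/q=1$ as well, and we know of no earlier proof of this for $d\ge3$. As in their theorem, no claim is made about the boundary $q=D$, $p\ge D$.

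In \cite{HKL} the sufficiency part is quoted from \cite{GS,BCSV} when $d=2$, and from a theorem of Ham and Lee \cite{HL} on general measures when $d\ge3$. The proof in \cite{HL} is the closest predecessor of ours. It adapts the method of Bourgain and Guth \cite{BG} and decomposes $I$ at $d-1$ different scales. Each short arc is then rescaled to unit size. This changes both the curve and the measure, so the induction has to be carried out uniformly over a class of curves and a class of measures.

We keep the curve and the sphere fixed, and study the inequality
\begin{equation}\label{mass}
\int|Tf|^q\,d\sigma\le A\,\|f\|_1^{\,q-D+1},\qquad |f|\le1 .
\end{equation}
Cut $f$ into $N$ consecutive pieces of equal mass $h=\|f\|_1/N$. If $q>D$, the right side of \eqref{mass} is superlinear in the mass, so summing \eqref{mass} over the pieces gains a factor $N^{D-q}$. This takes the place of rescaling. Moreover, since $|f|\le1$, nonadjacent pieces are at least $h$ apart. Their interaction is controlled by the next estimate, in which the lengths of the intervals may be very different.

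\begin{prop}\label{sep}
Let $d\ge2$ and assume \eqref{nonv}. There are $\delta,C>0$, depending only on $\gamma$, with the following property. Let $J_1,\dots,J_d$ be intervals at mutual distance at least $h>0$, all contained in a subinterval of $I$ of length $\delta$. If $|f_j|\le\chi_{J_j}$ and $\|f_j\|_1\le h$ for each $j$, then, for $D\le q<\infty$,
\begin{equation}\label{min}
\int\min_{1\le j\le d}|Tf_j|^q\,d\sigma\le C h^{q-D+1}.
\end{equation}
\end{prop}

The ingredients have well-known sources. Partitions by equal mass are the device of Christ and Kiselev \cite{CK}, and the pointwise inequality \eqref{dich} below is a one-scale form of the Bourgain--Guth dichotomy. Applying Plancherel's theorem to a $d$-fold product goes back to \cite{Fefferman,Zygmund,Prestini,Christ} and is also the basis of \cite{HL}. For $d=2$ we use a dyadic decomposition of the kind that is standard for fold singularities (see \cite{PS,GS}). The example in the necessity part is that of \cite{HKL}: a randomly signed sum of Knapp examples, placed where the normal to the sphere is parallel to $\gamma'$. We only shorten its verification, by computing on the tangent plane and then taking $\lambda$ large. This avoids the passage through variable coefficient phases made in \cite{HKL}.

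\begin{rmk}\label{general}
For $d\ge3$ the sufficiency part remains true, on the whole range \eqref{range}, if the measure on $\mathbb S^{d-1}$ is replaced by any finite positive measure $\mu$ with $\mu(B(x,r))\le Cr^{d-1}$ for all $x,r$. This covers all compact smooth hypersurfaces.
\end{rmk}

\begin{rmk}\label{drury}
Applied to Lebesgue measure, the argument reproves \eqref{rest}.
\end{rmk}

\emph{Outline of the paper.}
Proposition \ref{sep} is proved in Section 2 and Theorem \ref{main} in Section 3. Beyond calculus and the basic theory of the Fourier transform, we use only Schur's test and the Marcinkiewicz interpolation theorem. Section 4 justifies the two remarks and is not needed for the theorem.

The constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ may depend on $\gamma$, $p$ and $q$, but never on $\lambda$, $h$ or the functions involved.

\section{Proof of Proposition \ref{sep}}

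Extend $\gamma$ smoothly to a neighborhood of $I$. After a reflection we may assume that the determinant in \eqref{nonv} is positive. By uniform continuity we can fix $0<\delta\le1$ so that
\begin{equation}\label{local}
\det(\gamma'(s_1),\gamma''(s_2),\dots,\gamma^{(d)}(s_d))\gtrsim1,
\qquad \gamma'(s_1)\cdot\gamma'(s_2)\gtrsim1
\end{equation}
whenever $s_1,\dots,s_d$ lie within $3\delta$ of a common point of $I$. Number the intervals $J_j$ from left to right.

Since $|Tf_j|\le h$, the estimate \eqref{min} for one exponent implies it for all larger ones. We prove it with $q=2d$ if $d\ge3$, and with $q=2$ if $d=2$. In both cases this exponent is at most $D$.

\subsection{The case $d\ge3$}\label{high}
The sphere enters only through a standard trace inequality.

\begin{lem}\label{trace}
If $F\in C^1(\mathbb R^d)$ vanishes at infinity, then
\[
\int|F|^2\,d\sigma\le2\|F\|_{L^2(\mathbb R^d)}\|\nabla F\|_{L^2(\mathbb R^d)}.
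\]
\end{lem}

\begin{proof}
For $\omega\in\mathbb S^{d-1}$, the fundamental theorem of calculus gives
\[
\lambda^{d-1}|F(\lambda\omega)|^2\le2\int_\lambda^\infty|F(r\omega)|\,|\nabla F(r\omega)|\,r^{d-1}dr .
\]
Integrate in $\omega$ and apply the Cauchy--Schwarz inequality.
\end{proof}

Fix $a\in J_2$. For $\mathbf t=(t_1,\dots,t_d)$ in $Q=J_1\times\dots\times J_d$ put
\[
\Gamma(\mathbf t)=\sum_{j=1}^d(\gamma(t_j)-\gamma(a)),\qquad
\Delta(\mathbf t)=\det(\gamma'(t_1),\dots,\gamma'(t_d)),
\]
so that $\Delta$ is the Jacobian of $\Gamma$. Newton's interpolation formula gives
\[
\Delta(\mathbf t)=\det\big(\gamma'[t_1],\gamma'[t_1,t_2],\dots,\gamma'[t_1,\dots,t_d]\big)\prod_{i<j}(t_j-t_i).
\]
The divided difference $\gamma'[t_1,\dots,t_k]$ is $1/(k-1)!$ times a weighted average of $\gamma^{(k)}$ over $[t_1,t_k]$. Thus, by \eqref{local} and multilinearity, $\Delta(\mathbf t)\gtrsim\prod_{i<j}(t_j-t_i)$.

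This product has $D-d$ factors, each at least $h$. One of them is $t_d-t_1$. Since $d\ge3$, another one, either $t_2-t_1$ or $t_d-t_2$, is at least $(t_d-t_1)/2$. Also $|\Gamma(\mathbf t)|\lesssim t_d-t_1$, because $t_1<a<t_d$. Therefore
\begin{equation}\label{jac}
\Delta\gtrsim h^{D-d}\quad\text{and}\quad \Delta\gtrsim h^{D-d-2}|\Gamma|^2\qquad\text{on }Q.
\end{equation}

The map $\Gamma$ is injective on $Q$. Indeed, $\Gamma(\mathbf t)-\Gamma(\mathbf s)=\sum_j(t_j-s_j)v_j$, where $v_j=\int_0^1\gamma'(s_j+u(t_j-s_j))\,du$. By multilinearity $\det(v_1,\dots,v_d)$ is an average of values of $\Delta$ on $Q$, so it is positive.

Now consider
\[
F(x)=e^{-id\,x\cdot\gamma(a)}\prod_{j=1}^dTf_j(x)=\int_Qe^{ix\cdot\Gamma(\mathbf t)}\prod_{j=1}^df_j(t_j)\,d\mathbf t .
\]
The substitution $\xi=\Gamma(\mathbf t)$ shows that $F$ is the Fourier transform of a bounded function with compact support. Hence $F$ is smooth and vanishes at infinity. By Plancherel's theorem, \eqref{jac}, and $\|f_j\|_2^2\le h$,
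\begin{align}
\|F\|_2^2&=(2\pi)^d\int_Q\frac{1}{\Delta(\mathbf t)}\prod_{j}|f_j(t_j)|^2\,d\mathbf t\lesssim h^{2d-D},\label{F}\\
\|\nabla F\|_2^2&=(2\pi)^d\int_Q\frac{|\Gamma(\mathbf t)|^2}{\Delta(\mathbf t)}\prod_{j}|f_j(t_j)|^2\,d\mathbf t\lesssim h^{2d-D+2}.\label{dF}
\end{align}
Lemma \ref{trace} gives $\int|F|^2d\sigma\lesssim h^{2d-D+1}$. Since $\min_j|Tf_j|^{2d}\le|F|^2$, this proves \eqref{min} with $q=2d$. \qed

\subsection{The case $d=2$}
Translate the parameter so that $0$ is the midpoint of the gap between $J_1$ and $J_2$. Then $J_1\subset[-\delta,-h/2]$ and $J_2\subset[h/2,\delta]$. Rotate the plane so that $\gamma'(0)$ is a positive multiple of $(1,0)$. By \eqref{local}, $\gamma_1'\gtrsim1$ and $\gamma_2''\gtrsim1$ on $[-3\delta,3\delta]$, while $\gamma_2'(0)=0$. So on this interval
\begin{equation}\label{trans}
|z\cdot\gamma'(t)|=|z_1\gamma_1'(t)|+|z_2\gamma_2'(t)|\gtrsim|t||z|
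\qquad\text{if }\ tz_1z_2\ge0 .
\end{equation}
The coordinate axes cut $\lambda\mathbb S^1$ into four arcs, each the graph of a monotone function. Let $\Sigma$ be one of them. Either all chords $z=x-y$ of $\Sigma$ satisfy $z_1z_2\ge0$, or all satisfy $z_1z_2\le0$. In the first case we show that $\|Tf_2\|_{L^2(\Sigma)}\lesssim1$. In the second, the same argument with $t<0$ gives $\|Tf_1\|_{L^2(\Sigma)}\lesssim1$. Together these bounds prove \eqref{min} with $q=2$, as $D=3$.

Fix a smooth $\psi\ge0$ which is supported in $[1/2,3]$ and equals $1$ on $[1,2]$. For $0<r\le\delta$ let
\[
K(z)=\int e^{iz\cdot\gamma(t)}\psi(t/r)\,dt=r\int e^{iz\cdot\gamma(rs)}\psi(s)\,ds .
\]
If $z$ is a chord of $\Sigma$, then by \eqref{trans} the first derivative of $s\mapsto z\cdot\gamma(rs)$ has modulus $\gtrsim r^2|z|$ on the support of $\psi$. The second and third derivatives are $O(r^2|z|)$. Two integrations by parts give $|K(z)|\lesssim r(1+r^2|z|)^{-2}$. Chord length and arc length are comparable on $\Sigma$, so
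\[
\sup_{x\in\Sigma}\int_\Sigma|K(x-y)|\,d\sigma(y)\lesssim r^{-1}.
\]
Now $K(x-y)$ is the kernel of $UU^*$, where $U:L^2(\mathbb R)\to L^2(\Sigma)$ is given by $Ug(x)=\int e^{ix\cdot\gamma(t)}\psi(t/r)^{1/2}g(t)\,dt$. Schur's test gives $\|U\|\lesssim r^{-1/2}$, and hence
\[
\|T(f_2\chi_{[r,2r]})\|_{L^2(\Sigma)}\lesssim r^{-1/2}\|f_2\|_2\le(h/r)^{1/2}.
\]
Summing over $r=h/2,\,h,\,2h,\dots$ with $r\le\delta$, we obtain $\|Tf_2\|_{L^2(\Sigma)}\lesssim1$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Proof of the sufficiency part}\label{suff}
The case $q=\infty$ is trivial, so let $D<q<\infty$. By the triangle inequality it is enough to prove \eqref{large} for functions supported in an interval $J\subset I$ of length $\delta$. Fix $\lambda$, and let $A$ be the least constant for which \eqref{mass} holds for all $f$ with $|f|\le\chi_J$. It is finite, because $\sigma$ is a finite measure and $|Tf|\le\|f\|_1\le1$. We show that $A$ is bounded independently of $\lambda$.

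Let $N\ge2d$ be an integer, and let $|f|\le\chi_J$ with $\|f\|_1>0$. Divide $J$ into consecutive intervals $I_1,\dots,I_N$ so that the functions $f_k=f\chi_{I_k}$ satisfy
\[
\|f_k\|_1=h:=\|f\|_1/N .
\]
Each $I_k$ has length at least $h$. Let $\mathcal S$ be the family of $d$-element subsets of $\{1,\dots,N\}$ whose elements all have the same parity. For $S\in\mathcal S$ the intervals $I_k$, $k\in S$, are at mutual distance at least $h$, so Proposition \ref{sep} applies to them.

Given $x$, choose $2d-1$ indices $k$ for which $|Tf_k(x)|$ is largest. They include some $S\in\mathcal S$, and every term not chosen is at most $\min_{k\in S}|Tf_k(x)|$ in modulus. Thus
\begin{equation}\label{dich}
|Tf|\le2d\max_k|Tf_k|+N\max_{S\in\mathcal S}\,\min_{k\in S}|Tf_k| .
\end{equation}
Take $q$-th powers, replace the maxima by sums, and integrate. By the definition of $A$ and Proposition \ref{sep},
\begin{align*}
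\int|Tf|^q\,d\sigma
&\le(4d)^q\sum_{k=1}^N\int|Tf_k|^q\,d\sigma+(2N)^q\sum_{S\in\mathcal S}\int\min_{k\in S}|Tf_k|^q\,d\sigma\\
&\le\big((4d)^qNA+C_N\big)\,h^{q-D+1},
\end{align*}
where $C_N$ depends only on $N$, $q$ and $\gamma$. Since $h=\|f\|_1/N$, it follows that
\[
A\le(4d)^qN^{D-q}A+C_N .
\]
As $q>D$, we can choose $N=N(d,q)$ with $(4d)^qN^{D-q}\le1/2$. Then $A\le2C_N$.

In particular, for all measurable $E\subset J$,
\begin{equation}\label{restricted}
\|T\chi_E\|_{L^q(d\sigma)}\lesssim|E|^{1/p}
\end{equation}
whenever $D<q<\infty$ and $1/p+(D-1)/q=1$. These points $(1/p,1/q)$ form an open segment, on which $1<p<D<q$. We apply the Marcinkiewicz theorem in the following form \cite[Chapter V, \S3]{SW}. If a linear operator satisfies \eqref{restricted} for two pairs $(p_0,q_0),(p_1,q_1)\in(1,\infty)^2$ with $p_0\ne p_1$ and $q_0\ne q_1$, then it maps $L^p$ to $L^q$ whenever $p\le q$ and $(1/p,1/q)$ lies on the open segment joining the points $(1/p_i,1/q_i)$. Its norm is bounded in terms of the exponents and the two constants alone.

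This gives \eqref{large} at every point of our segment, uniformly in $\lambda$. Larger values of $p$ follow from H\"older's inequality. \qed

\subsection{Proof of the necessity part}
Assume that \eqref{large} holds uniformly in $\lambda\ge1$. We must show that $1/p+(D-1)/q\le1$ and $q\ge D$, and we may suppose $q<\infty$. Let $N$ be a positive integer and $h=1/N$. For $0\le k<N$ set
\[
t_k=kh,\qquad \nu_k=\frac{\gamma'(t_k)}{|\gamma'(t_k)|},\qquad
f_k(t)=e^{-i\lambda\nu_k\cdot\gamma(t)}\chi_{[t_k,t_k+h]}(t).
\]
In the hyperplane $\nu_k^\perp$ consider the parallelepiped
\[
P_k=\{y\in\nu_k^\perp:\ |y\cdot\gamma^{(j)}(t_k)|\le ch^{-j},\ \ 2\le j\le d\}.
\]
By \eqref{nonv}, the linear map $y\mapsto(y\cdot\gamma^{(j)}(t))_{j=1}^d$ and its inverse are bounded uniformly in $t\in I$. Hence $|y|\lesssim ch^{-d}$ on $P_k$. By Taylor's theorem we can fix $c=c(\gamma)>0$ so that
\[
|y\cdot(\gamma(t)-\gamma(t_k))|\le1/2,\qquad y\in P_k,\ \ t\in[t_k,t_k+h].
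\]
The $(d-1)$-dimensional measure of $P_k$ is then $\sim h^{-(2+\dots+d)}=h^{1-D}$.

Now take $\lambda$ large in terms of $h$, and lift $P_k$ to $\lambda\mathbb S^{d-1}$ by
\[
y\mapsto x=y+(\lambda^2-|y|^2)^{1/2}\nu_k .
\]
The image projects orthogonally onto $P_k$, so its $\sigma$-measure is $\gtrsim h^{1-D}$. Since $|(x-\lambda\nu_k)-y|\le|y|^2/\lambda$, for large $\lambda$ we have $|(x-\lambda\nu_k)\cdot(\gamma(t)-\gamma(t_k))|\le1$ for all $t\in[t_k,t_k+h]$. So $|Tf_k(x)|\ge h\cos1$ on the image, and
\begin{equation}\label{knapp}
\int|Tf_k|^q\,d\sigma\gtrsim h^{q-D+1},\qquad 0\le k<N.
\end{equation}
Applying \eqref{large} to a single $f_k$ gives $h^{q-D+1}\lesssim h^{q/p}$. Letting $N\to\infty$ we get $1/p+(D-1)/q\le1$.

In particular $q\ge D-1\ge2$. Let $\mathbb E$ denote the average over all choices of signs $\epsilon_k=\pm1$. By orthogonality and Jensen's inequality we have, pointwise,
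\[
\sum_k|Tf_k|^q\le\Big(\sum_k|Tf_k|^2\Big)^{q/2}
=\Big(\mathbb E\Big|\sum_k\epsilon_kTf_k\Big|^2\Big)^{q/2}
\le\mathbb E\Big|T\Big(\sum_k\epsilon_kf_k\Big)\Big|^q .
\]
Integrate against $\sigma$. Since $|\sum_k\epsilon_kf_k|=1$ almost everywhere on $I$, \eqref{knapp} and \eqref{large} give $N^{D-q}=Nh^{q-D+1}\lesssim1$. Letting $N\to\infty$ we conclude that $q\ge D$. \qed

\section{Details on Remarks \ref{general} and \ref{drury}}

\subsection{Proof of Remark \ref{general}}
The role of $\sigma$ is now played by the finite measure $\mu_\lambda(E)=\lambda^{d-1}\mu(\lambda^{-1}E)$, which satisfies the same ball condition as $\mu$. Only the use of Lemma \ref{trace} has to be replaced. If $\widehat g$ is supported in $B(0,r)$, then $g=g*\varphi_r$, where $\varphi_r=r^d\varphi(r\,\cdot)$ and $\varphi$ is a fixed even Schwartz function. Since $|g|^2\lesssim|g|^2*|\varphi_r|$ and $|\varphi_r|*\mu_\lambda\lesssim r$, we have, as in \cite{HL},
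\[
\|g\|_{L^2(d\mu_\lambda)}\lesssim r^{1/2}\|g\|_2 ,
\]
with a constant that also depends on $\mu$. Write the function $F$ of Section \ref{high} as $\sum_{k\ge0}F_k$, by restricting $\widehat F$ to the ball $|\xi|\le h$ and to the annuli $2^{k-1}h<|\xi|\le2^kh$, $k\ge1$. By \eqref{F} and \eqref{dF}, $\|F_k\|_2\lesssim2^{-k}h^{d-D/2}$. Hence
\[
\|F\|_{L^2(d\mu_\lambda)}\lesssim\sum_{k\ge0}(2^kh)^{1/2}2^{-k}h^{d-D/2}\lesssim h^{(2d-D+1)/2},
\]
which is the bound that Lemma \ref{trace} provided. \qed

\subsection{Proof of Remark \ref{drury}}
The proof of \eqref{F} is valid for all $d\ge2$. It gives $\int_{\mathbb R^d}\min_j|Tf_j|^q\,dx\lesssim h^{q-D}$ for $q\ge2d$. Since $D+1\ge2d$, Section \ref{suff} applies with $D+1$ in place of $D$ and with Lebesgue measure on a ball in place of $\sigma$. The resulting bound does not depend on the ball, and \eqref{rest} follows by dilation. \qed

\end{document}
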